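# Filling surfaces and cubulations of closed graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann decided, in terms of a symmetric matrix $A_-$, which closed graph manifolds contain an immersed $\pi_1$-injective surface of negative Euler characteristic. We strengthen both directions of his theorem. The matrix has a positive eigenvalue exactly when there is one such surface whose lifts separate points of the universal cover at a linear rate. This happens exactly when the fundamental group acts metrically properly on a CAT(0) cube complex. In Neumann's borderline case the group acts freely on such a complex, but never metrically properly. In all other cases every JSJ torus group fixes a point in every cubical action. Consequently, the fundamental group of a closed aspherical 3-manifold acts freely on a CAT(0) cube complex if and only if it is virtually abelian or contains a closed hyperbolic surface group.

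## 1. Introduction

Let $M$ be a closed connected oriented 3-manifold, cut by a nonempty family of incompressible tori into Seifert manifolds $M_v$. As in [N], we assume:

- each base orbifold is orientable, with negative Euler characteristic;
- each torus $T$ lies between two different manifolds $M_v,M_w$, whose fibres have intersection number $p_T\neq0$ in $T$.

Every closed irreducible non-geometric graph manifold has a finite cover of this kind. Write $G,G_v,G_T$ for the fundamental groups of $M,M_v,T$.

Let $e_v$ be the Euler number of $M_v$ relative to the fibres of its neighbours. Neumann's matrix is
$$(A_-)_{vv}=-|e_v|,\qquad (A_-)_{vw}=\sum_{T\subset M_v\cap M_w}\frac1{|p_T|}\quad(v\ne w).$$
Let $\lambda$ be its largest eigenvalue. Call $M$ **critical** if $\lambda=0$ and all $e_v$ have the same sign. Choose $s_v=\pm1$ with $s_ve_v\ge0$, and obtain $A^0$ from $A_-$ by setting the entries with $s_v\ne s_w$ equal to zero.

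### Known results

Condition (I) says that $M$ contains an immersed $\pi_1$-injective closed surface with $\chi<0$. Condition (VE) says that some finite cover contains an embedded one.

**Theorem (Neumann [N, Theorem 2.1]).** *(I) holds if and only if $\lambda>0$ or $M$ is critical. (VE) holds if and only if $A^0$ is not negative definite.*

Buyalo and Svetlov [BS] show that the surface in (I) can be taken horizontal. They treat both conditions together with the criterion of Buyalo and Kobel'skii [BK] for a nonpositively curved (NPC) metric.

Later work asks whether there are enough surfaces to cubulate $G$. Liu [Li] proved that $G$ virtually embeds in a right-angled Artin group if and only if $M$ is NPC. Hagen and Przytycki [HP] proved that $G$ is virtually cocompactly cubulated if and only if all $e_v$ vanish. Hyperbolic manifolds, mixed manifolds and graph manifolds with boundary are cubulated in [BW, PW1, PW2].

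For closed non-NPC graph manifolds, CAT(0) obstructions [KL1] exclude finite-dimensional cubulations. They do not apply in infinite dimensions, where actions need not be semisimple. To my knowledge, it was not known which of these groups act freely, or metrically properly, on a CAT(0) cube complex.

### New results

Cube complexes may be infinite-dimensional, and we use the combinatorial metric on their vertices. An action is *metrically proper* if $\{g:d(o,go)\le R\}$ is finite for every $R$.

Let $S\to M$ be an immersed closed surface whose lifts $\widetilde S\to\widetilde M$ are proper embeddings of planes. Call their images *walls*. For points $x,y$ on no wall, let $n_S(x,y)$ be the number of walls separating them. Fix a Riemannian metric on $M$. We call $S$ **uniformly filling** if, for some $C>0$,
$$n_S(x,y)\ge d(x,y)/C-C\quad\text{for all such }x,y.$$

**Theorem A.** *The following are equivalent.*

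1. *$\lambda>0$.*
2. *$M$ contains a uniformly filling, connected, orientable, $\pi_1$-injective closed surface with $\chi<0$.*
3. *$G$ acts on a CAT(0) cube complex so that orbit maps are quasi-isometric embeddings.*
4. *$G$ acts metrically properly on a CAT(0) cube complex.*

**Theorem B.** *The following are equivalent.*

1. *$\lambda>0$ or $M$ is critical; that is, (I) holds.*
2. *$G$ acts freely on a CAT(0) cube complex.*
3. *In some action of $G$ on a CAT(0) cube complex, some $G_T$ has no fixed point.*

An *infinite cube* is an infinite strictly increasing chain of cubes. Finite-dimensional complexes and locally finite complexes have none.

**Theorem C.** *Consider CAT(0) cube complexes without infinite cubes.*

1. *(VE) holds if and only if $G$ acts on such a complex so that some $G_T$ has no fixed point.*
2. *$M$ is NPC if and only if $G$ acts freely on such a complex.*

What is new in Theorem C is that it needs no bound on the dimension.

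**Corollary D.** *Let $N$ be a closed aspherical 3-manifold.*

1. *$\pi_1N$ acts freely on a CAT(0) cube complex if and only if $N$ is flat or $\pi_1N$ contains a closed hyperbolic surface group.*
2. *$\pi_1N$ acts metrically properly on one if and only if $N$ is NPC or is finitely covered by a manifold $M$ as above with $\lambda>0$.*

For example, suppose there are two Seifert manifolds, and put $D=e_1e_2/(A_-)_{12}^2$. Every rational $D$ occurs [N].

| $D$ | $\pi_1$-injective surfaces with $\chi<0$ | Cubical actions |
|---|---|---|
| $-1<D<1$ | one is uniformly filling | one is metrically proper |
| $D=1$ | they exist, but none is uniformly filling | one is free, none is metrically proper |
| otherwise | none | every $G_T$ always fixes a point |

For $-1<D<0$, a single surface gives a metrically proper cubulation, although (VE) fails and $M$ is not NPC.

**Borrowed ideas.** The balancing equations below are those of [N, BS], and they resemble Wise's equitable sets for tubular groups [W]. Theorem C(2) has a tubular analogue due to Woodhouse [Wo]. Surfaces made of horizontal pieces and vertical annuli appear in [RW, PW1, HP], and paths through flat strips appear in [CK]. Transfer homomorphisms and Lemma 8 come from Cornulier's treatment [Co] of a theorem of Haglund [Ha].

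## 2. Preliminaries

### Cohomology classes

Orient the fibres, and let $f_v\in G_v$ be the regular fibre. It is central. For $T\subset\partial M_v$, the letter $w$ always denotes the index on the other side of $T$. The classes $f_v,f_w$ form a basis of $H_1(T;\mathbb Q)$. We compute $p_T=f_v\cdot f_w$ with $T$ oriented as part of $\partial M_v$. This number is symmetric in $v,w$.

We use the standard description of $e_v$ from [BS, §1], up to a global sign that plays no role. A rational or real class $\ell\in H^1(M_v)$ with prescribed values $\ell(f_v)$ and $\ell|_T(f_w)$ exists if and only if
$$\sum_{T\subset\partial M_v}\frac{\ell|_T(f_w)}{p_T}=e_v\,\ell(f_v).\tag{1}$$

By Perron–Frobenius, $\lambda$ is a simple eigenvalue of $A_-$, with an eigenvector $u$ whose entries are positive.

**Lemma 1.** *If $\lambda>0$ or $M$ is critical, there are classes $\ell_v\in H^1(M_v;\mathbb Z)$ with $\ell_v(f_v)>0$ such that, on each side of each $T$:*

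- *if $\lambda>0$, then $\bigl|\ell_v|_T(f_w)\bigr|<\ell_w(f_w)$;*
- *if $M$ is critical, then $\ell_w|_T=\pm\ell_v|_T$.*

*Proof.* Choose a positive rational vector $a$. If $\lambda>0$, take it so close to $u$ that $A_-a$ is positive. In the critical case take $A_-a=0$. Put
$$\gamma_v=e_va_v\Big/\sum_{T\subset\partial M_v}\frac{a_w}{|p_T|}.$$
In the first case $|\gamma_v|<1$. In the second, the $\gamma_v$ are all $1$ or all $-1$. The values $\ell_v(f_v)=a_v$ and $\ell_v|_T(f_w)=\gamma_v\operatorname{sgn}(p_T)a_w$ satisfy (1) and the required conditions. Now clear denominators. ∎

For a finite family $C$ of nonzero classes $\pm\phi\in H^1(T;\mathbb Z)$, each given up to sign, put
$$L_v(C)=\sum_{\phi\in C}\operatorname{sgn}(\phi(f_v))\,\phi,\qquad \operatorname{sgn}0=0.$$
Families $C_T$, one for each $T\subset\partial M_v$, are **balanced at $v$** if the classes $L_v(C_T)$ are the restrictions of a single class on $M_v$.

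### Cube complexes

We identify a halfspace with its set of vertices. We use the following standard facts about a CAT(0) cube complex; see [Sa, Ge, CN, Co].

- **(C1)** The distance between two vertices is the number of hyperplanes separating them.
- **(C2)** If a halfspace $h$ omits a vertex $o$, it has a nearest vertex to $o$. Every halfspace containing that vertex but not $o$ contains $h$.
- **(C3)** Finitely many edges at a vertex that are dual to pairwise crossing hyperplanes span a cube.
- **(C4)** A group of automorphisms has bounded orbits if and only if it fixes a point.
- **(C5)** An action on a space with walls induces an action on a CAT(0) cube complex. There is an equivariant map to the vertices that turns the number of separating walls into distance.
- **(C6)** If a subgroup $G'$ of finite index $m$ in $G$ acts on $X$, then $G$ acts on $X^m$, and one projection to $X$ is $G'$-equivariant.

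By (C6), for torsion-free groups, the existence of a free or a metrically proper action depends only on the commensurability class. The same holds for actions on complexes without infinite cubes.

## 3. Assembling surfaces

In Sections 3–5 we pass to a finite cover in which $M_v=F_v\times\mathbb R/\mathbb Z$, with $F_v$ oriented and of positive genus ([KL2]; see also [Su, Lemma 2.1]). The classes of Lemma 1 pull back to classes with the same properties, and these properties are all we use. A uniformly filling surface in the cover projects to a uniformly filling surface in the original manifold, because the set of walls can only grow.

Give each $F_v$ a hyperbolic metric with geodesic boundary circles of length 1. Make the gluing maps affine, and use normal collars to define the smooth structure.

The universal cover $\widetilde M$ is a tree of *blocks* $\widetilde F_v\times\mathbb R$, glued along *JSJ planes*. Each $\widetilde F_v$ is a convex subset of $\mathbb H^2$. An *orthogeodesic* is a geodesic arc, not necessarily simple, that is perpendicular to the boundary at both ends.

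A *curve* on $T$ means a map $\mathbb R/\mathbb Z\to T$, $s\mapsto x+sc$, where $0\ne c\in H_1(T;\mathbb Z)$. We consider curves up to isometries of the circle. The *type* of the curve is the class $\pm\phi$ Poincaré dual to $\pm c$. The curve is *vertical in $M_v$* if $\phi(f_v)=0$. We apply $L_v$ and the word "balanced" to curves through their types.

We use two kinds of **pieces** in $M_v$.

- A *horizontal piece* is a map $(p,\theta):R\to F_v\times\mathbb R/\mathbb Z$, where $p$ is a finite connected covering and $\theta$ is smooth. Its boundary circles must be curves in the above sense. Near them, $\theta$ must be independent of the normal coordinate.
- A *vertical annulus* is the product of an orthogeodesic with a finite covering of the fibre.

By changing $\theta$ in a collar, we can *slide* a boundary curve of a horizontal piece to any other curve of the same type on the same torus.

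**Lemma 2.** *The boundary of a piece in $M_v$ is balanced at $v$. Conversely, if a nonempty family of non-vertical curves is balanced at $v$, then two copies of it together form the boundary of one horizontal piece.*

*Proof.* Vertical curves contribute nothing to $L_v$. Let $m_T$ be the oriented boundary circle of $F_v$ in $T$. A non-vertical curve has class $\pm(am_T+bf_v)$ with $a>0$, and its summand in $L_v$ sends $f_v\mapsto a$ and $m_T\mapsto-b$.

Thus a family is balanced exactly when the sum of the numbers $a$ on $T$ is independent of $T$, and the sum of all the numbers $b$ is zero. Both conditions hold for the boundary of a horizontal piece.

For the converse we use [N, Lemma 3.2]. It says that an orientable surface $F$ of positive genus has a connected $d$-fold cover, with prescribed boundary degrees summing to $d$ over each boundary circle, if and only if the prescribed number of boundary circles is congruent to $d\chi(F)$ modulo 2. After doubling the family, both numbers are even. This gives $p:R\to F_v$. The curves prescribe $\theta$ on $\partial R$ with total degree zero, so $\theta$ extends over the connected surface $R$. ∎

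An *assembled surface* is a closed surface obtained from finitely many pieces by gluing boundary curves in pairs. The two curves of a pair must be equal and must bound pieces on opposite sides of their torus. An assembled surface is immersed in $M$.

**Lemma 3.** *A connected assembled surface $S$ is $\pi_1$-injective, and its lifts are properly embedded planes. A wall that meets a block meets it in exactly one lifted piece. That piece is either the graph of a function $\widetilde F_v\to\mathbb R$ or a strip $\tilde\alpha\times\mathbb R$ over an orthogeodesic.*

*Proof.* A lifted piece has one of the two stated forms. It is properly embedded in its block and has at most one boundary line on each JSJ plane.

No piece is a disc, so $\widetilde S$ is a tree of universal covers of pieces. The induced map from this tree to the tree of blocks is locally injective, hence injective. Therefore $\widetilde S\to\widetilde M$ is a proper embedding with at most one piece in each block. Equivariance gives $\pi_1$-injectivity. ∎

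Since $\widetilde M$ is simply connected, each wall has two complementary components. The two sides of a lifted piece in its block lie in different components. The family of walls is locally finite, so (C5) applies.

**Proposition 4 (extension).** *Suppose $\lambda>0$. After sliding boundary curves of horizontal pieces, any finite collection of pieces occurs in a connected assembled surface with $\chi<0$.*

*Proof.* Suppose a boundary curve of a given horizontal piece is vertical in the adjacent manifold $M_w$. Slide it so that it lies over an endpoint of an orthogeodesic of $F_w$, and attach a vertical annulus along it. Do this for all such curves, and call the resulting compact surface $Q$.

Every component of $Q$ has nonempty boundary. Say that a boundary curve of $Q$ *faces* the Seifert manifold on the side opposite to its piece. By construction, each boundary curve is non-vertical in the manifold it faces.

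Let $D_T$ consist of all boundary curves and gluing curves of $Q$ on $T$, each counted once. For a large integer $N$, the same for all tori, put
$$\alpha=N\ell_v|_T-L_v(D_T),\qquad \beta=N\ell_w|_T-L_w(D_T).$$
The strict inequalities of Lemma 1 give $\alpha(f_v)>|\beta(f_v)|$ and $\beta(f_w)>|\alpha(f_w)|$.

Let $E_T$ consist of two curves, of types $\alpha+\beta$ and $\alpha-\beta$. They are non-vertical on both sides, and
$$L_v(E_T)=2\alpha,\qquad L_w(E_T)=2\beta.$$
Hence the families $D_T\sqcup D_T\sqcup E_T$ are balanced at every $v$, with class $2N\ell_v$.

Fix $v$, and remove the boundaries of those pieces of $Q\sqcup Q$ that lie in $M_v$. By Lemma 2 the remainder is still balanced at $v$. It consists of the curves of $E_T$ for $T\subset\partial M_v$, together with the boundary curves of $Q\sqcup Q$ facing $M_v$. All of these are non-vertical, so two copies of the remainder bound one horizontal piece $R_v$.

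The pieces $R_v$ and four copies of $Q$ now glue to a closed surface. Adjacent pieces $R_v,R_w$ are glued along copies of $E_T$, and every component of each copy of $Q$ is glued to some $R_v$. So the surface is connected. Horizontal pieces have $\chi<0$ and annuli have $\chi=0$, so the surface has $\chi<0$. ∎

## 4. A uniformly filling surface

Assume $\lambda>0$. A wall that is horizontal along a long chain of blocks may cross a path several times and fail to separate its endpoints. We will use Proposition 4 to ensure that many walls leave any given chain of blocks almost at once.

A *bridge* in $\widetilde F_v$ is the shortest segment between two *ends*. Each end is a boundary line or an interior point, and two boundary ends must be distinct.

Suppose a bridge $\sigma$ starts at $q_0$ on a boundary line $\Lambda$, and let $q\in\Lambda$. Since $\sigma$ is perpendicular to $\Lambda$,
$$d(q,\sigma)=d(q,q_0).\tag{2}$$
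If the other end is a boundary line $\Lambda'$, then also
$$\sinh d(q,\Lambda')=\sinh|\sigma|\,\cosh d(q,q_0).\tag{3}$$
In that case $|\sigma|$ is bounded below by a positive constant depending only on $M$.

Call an orthogeodesic of $\widetilde F_v$ *good for $\sigma$* if it crosses the interior of $\sigma$ transversally and has no endpoint on either end of $\sigma$.

**Lemma 5.** *There are a finite set $\mathcal A_v$ of orthogeodesics in $F_v$ and a constant $K$ with the following properties. For every bridge $\sigma$, at least $|\sigma|/K-K$ lifts of members of $\mathcal A_v$ are good. If both ends of $\sigma$ are boundary lines, at least one lift is good.*

*Proof.* Start with finitely many disjoint simple orthogeodesics cutting $F_v$ into discs. Their lifts cut $\widetilde F_v$ into convex polygons of diameter at most some $K_0$. So at least $|\sigma|/K_0-1$ lifts cross the interior of $\sigma$ transversally.

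If such a lift has an endpoint on a boundary end of $\sigma$, then by (2) that endpoint is within $K_0$ of an endpoint of $\sigma$. Only a bounded number of lifts do this. This proves the first assertion, and the second for long bridges.

Modulo $\pi_1F_v$, only finitely many pairs $\Lambda,\Lambda'$ of boundary lines remain. The limit set of $\pi_1F_v$ is a Cantor set whose gaps correspond to boundary lines. Hence each of the two arcs of $\partial\mathbb H^2$ between the gaps of $\Lambda$ and $\Lambda'$ contains another gap. The common perpendicular of the two corresponding boundary lines separates $\Lambda$ from $\Lambda'$, so it is good. Add its projection to $\mathcal A_v$. ∎

**Lemma 6.** *There is a finite set of horizontal pieces in $M_v$ with the following property. Given a block over $M_v$ and two of its boundary planes, some lift of one of these pieces meets each of the two planes in a fibre of the adjacent block.*

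*Proof.* Take a finite connected cover $F'\to F_v$ with at least three boundary circles. Consider any two boundary tori of $F'\times\mathbb R/\mathbb Z$, possibly equal.

On every boundary torus $T$ of $F'\times\mathbb R/\mathbb Z$, choose a curve of class $am_T+b_Tf_v$, with a common $a>0$. If $a$ is sufficiently divisible, the curves on the two selected tori can be taken parallel to the lifted fibres of the neighbouring manifolds. A third torus lets us arrange $\sum b_T=0$.

Apply Lemma 2 in $F'\times\mathbb R/\mathbb Z$ and project the resulting piece to $M_v$. Do this for each of the finitely many pairs of tori. Any two boundary planes of a block cover such a pair. ∎

Apply Proposition 4 to the pieces of Lemma 6 and to the vertical annuli over the arcs of Lemma 5, for all $v$. Sliding preserves the property in Lemma 6. Let $S$ be the resulting surface. Passing to its orientation cover if necessary does not change the walls.

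**Proof of Theorem A, (1)⇒(2).** We show that $S$ is uniformly filling. All constants below are independent of $x$ and $y$. Enlarge $K$ so that Lemma 5 holds for every $v$, all the graphs in Lemma 3 are graphs of $K$-Lipschitz functions, and all orthogeodesics used in $S$ have length at most $K$.

*Step 1: a path.* Let $x,y$ lie on no wall, and put $n=n_S(x,y)$. After a small perturbation we may assume that they lie on no JSJ plane. Let $B_0,\dots,B_k$ be the geodesic chain of blocks from $x$ to $y$, and put $P_i=B_{i-1}\cap B_i$.

Let $\sigma_i$ be the bridge in the base of $B_i$ between the projections of $P_i$ and $P_{i+1}$. Here we use $x$ in place of $P_0$ and $y$ in place of $P_{k+1}$.

The strips $\sigma_{i-1}\times\mathbb R$ and $\sigma_i\times\mathbb R$ meet $P_i$ in non-parallel lines. Let $z_i$ be the intersection point of these lines, and put $z_0=x$, $z_{k+1}=y$. Join $z_i$ to $z_{i+1}$ by a segment in $\sigma_i\times\mathbb R$.

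Put $r_i=|\sigma_i|$. Let $t_i$ be the absolute difference of the $\mathbb R$-coordinates of $z_i$ and $z_{i+1}$ in $B_i$. Then
$$d(x,y)\le K_1\sum_{i=0}^k(r_i+t_i).\tag{4}$$

*Step 2: walls that are vertical in $B_i$.* A good lift $\tilde\alpha$ for $\sigma_i$ gives a wall meeting $B_i$ in $\tilde\alpha\times\mathbb R$. This wall separates $z_i$ from $z_{i+1}$. It misses the planes of the chain that bound $B_i$, so it misses every other $B_j$. Therefore it separates $x$ from $y$.

These walls are distinct for distinct pairs $(i,\tilde\alpha)$. Lemma 5 gives
$$n\ge k-1,\qquad n\ge\frac1K\sum_i r_i-K(k+1).\tag{5}$$

*Step 3: walls that are horizontal in $B_i$.* By Lemma 6, some wall meets $B_i$ in the graph of a function $\theta$ whose lines in $P_i$ and $P_{i+1}$ are fibres of $B_{i-1}$ and $B_{i+1}$. For $i=0$ or $i=k$, omit the condition on the missing plane.

Let $W_j$, for $j\in\mathbb Z$, be the translate of this wall by the $j$-th power of the fibre of $B_i$. It meets $B_i$ in the graph of $\theta+j$. At least $t_i-Kr_i-1$ of these walls separate $z_i$ from $z_{i+1}$.

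Suppose $i<k$. The wall $W_j$ contains a fibre of $B_{i+1}$, so it meets $B_{i+1}$ in a strip $\tilde\alpha_j\times\mathbb R$. The arc $\tilde\alpha_j$ has length at most $K$ and starts at a point $q_j$ of the boundary line under $P_{i+1}$. The fibre of $B_i$ translates that line by $|p_T|\ge1$, so the points $q_j$ are at least 1 apart.

By (2) and (3), for all but a bounded number of $j$, the arc $\tilde\alpha_j$ misses $\sigma_{i+1}$ and its far end. For these $j$, the wall $W_j$ misses $\sigma_{i+1}\times\mathbb R$ and all later blocks of the chain. So it misses our path from $z_{i+1}$ to $y$. The same argument applies to the path from $x$ to $z_i$.

Thus at least $t_i-Kr_i-K_2$ of the $W_j$ separate $x$ from $y$ and meet no other block of the chain in a graph. The latter property makes the walls counted for different $i$ distinct. Hence
$$n\ge\sum_i t_i-K\sum_i r_i-K_2(k+1).\tag{6}$$

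*Step 4: conclusion.* By (5), both $k+1$ and $\sum r_i$ are at most a constant times $n+1$. By (6), so is $\sum t_i$. By (4), so is $d(x,y)$. ∎

The implication (2)⇒(3) follows from (C5) and the Švarc–Milnor lemma, since orbit maps of finitely generated groups are always Lipschitz. The implication (3)⇒(4) is immediate.

## 5. Free actions in the critical case

**Proposition 7.** *If $M$ is critical, $G$ acts freely on a CAT(0) cube complex.*

*Proof.* By (C6) we may work in the cover of Section 3. For each $T$, choose a side $v$ and write $\ell_w|_T=\varepsilon\,\ell_v|_T$ with $\varepsilon=\pm1$. Choose $\psi\in H^1(T;\mathbb Z)$ not proportional to $\ell_v|_T$.

For a large integer $N$, the same for all tori, both classes $N\ell_v|_T\pm\psi$ are positive on $f_v$ and have sign $\varepsilon$ on $f_w$. Two curves of these types therefore have $L_v=2N\ell_v|_T$ and $L_w=2N\ell_w|_T$. By Lemma 2 there is a connected assembled surface with curves of two different slopes on every $T$. Let $X_0$ be its dual cube complex.

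A nontrivial $g\in G_T$ translates the corresponding JSJ plane transversally to one of the two slopes. The lifts of a curve of that slope form a periodic family of parallel lines. By Lemma 3, different lines belong to different walls. So $g$ has unbounded orbits on $X_0$.

In each $F_v$, choose finitely many simple closed geodesics $\gamma$ that fill, meaning that they cut $F_v$ into discs and boundary annuli. Each torus $\gamma\times\mathbb R/\mathbb Z$ gives an action of $G$ on a Bass–Serre tree. If $g\in G_v$ is not conjugate into a boundary torus group, its projection is represented by an interior closed geodesic of $F_v$. That geodesic crosses some $\gamma$, so $g$ is hyperbolic on the corresponding tree.

Finally, an element conjugate into no $G_v$ is hyperbolic on the JSJ tree. Every nontrivial element therefore has unbounded orbits on the product of $X_0$ and these finitely many trees. The action on this product is free. ∎

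Since $G$ is torsion-free, metrically proper actions are free. This proves Theorem B, (1)⇒(2).

## 6. Obstructions to arbitrary cubical actions

We return to the general $M$ of Section 1. Let $G$ act on a CAT(0) cube complex $X$, with base vertex $o$ and set of halfspaces $\mathcal H$. Write $h^*$ for the complement of $h$, and $1_h$ for its indicator function.

If $Z\subset\mathcal H$ is invariant under a subgroup $H$, define for $g\in H$
$$\tau_Z(g)=\sum_{h\in Z}\bigl(1_h(go)-1_h(o)\bigr),\qquad \delta_Z(g)=\sum_{h\in Z}\bigl|1_h(go)-1_h(o)\bigr|.$$
Both sums are finite, and $\delta_{\mathcal H}(g)=2d(o,go)$. The function $\delta_Z$ is subadditive and symmetric on $H$.

The function $b(x,y)=\sum_{h\in Z}(1_h(y)-1_h(x))$ is $H$-invariant and satisfies $b(x,y)+b(y,z)=b(x,z)$. Hence $\tau_Z:H\to\mathbb Z$ is a homomorphism that does not depend on $o$.

Put
$$\mathcal H(g)=\{h: g^no\in h\text{ and }g^{-n}o\notin h\text{ for all large }n\},$$
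$$\mathcal B(g)=\mathcal H\setminus\bigl(\mathcal H(g)\cup\mathcal H(g^{-1})\bigr).$$
The members of $\mathcal H(g^{-1})$ are the complements of those of $\mathcal H(g)$.

A member of $\mathcal H(g)$ has infinite $\langle g\rangle$-orbit, and only finitely many halfspaces separate two given vertices. It follows that $\mathcal H(g)$ does not depend on $o$. Thus $k\mathcal H(g)=\mathcal H(kgk^{-1})$. In particular, the centralizer of $g$ preserves $\mathcal H(g)$ and $\mathcal B(g)$.

**Lemma 8.** *Let $g$ be an automorphism of $X$.*

1. *$\mathcal H(g)$ consists of finitely many $\langle g\rangle$-orbits $Y$, and $\tau_Y(g)=1$ for each.*
2. *$\delta_{\mathcal B(g)}(g^n)$ is bounded independently of $n$.*
3. *$g$ has unbounded orbits if and only if $\mathcal H(g)\neq\emptyset$. In that case $d(o,g^no)\ge n$ for all $n\ge0$.*

*Proof.* For an orbit $Y=\langle g\rangle h$, put $\epsilon(j)=1_h(g^jo)$. Since $\delta_{\mathcal H}(g)$ is finite, $\epsilon$ is constant for all but finitely many orbits. Orbits with constant $\epsilon$ lie in $\mathcal B(g)$ and contribute nothing to (2). Each remaining finite orbit lies in $\mathcal B(g)$ and contributes a bounded amount.

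For an infinite orbit,
$$\tau_Y(g)=\sum_j\bigl(\epsilon(j+1)-\epsilon(j)\bigr),\qquad \delta_Y(g^n)=\sum_j|\epsilon(j+n)-\epsilon(j)|.$$
So $\epsilon$ changes value only finitely often. If its limits at $\pm\infty$ agree, then $Y\subset\mathcal B(g)$ and $\delta_Y(g^n)$ is bounded. Otherwise $Y\subset\mathcal H(g^{\pm1})$ and $\tau_Y(g)=\pm1$. This proves (1) and (2), and (3) follows. ∎

Let $O\subset\mathcal H$ be a $G_T$-orbit and let $g\in G_T$. Since $G_T$ is abelian, $O$ lies in one of $\mathcal H(g)$, $\mathcal H(g^{-1})$, $\mathcal B(g)$. Lemma 8 gives
$$O\subset\mathcal H(g)\iff\tau_O(g)>0,\qquad O\subset\mathcal B(g)\iff\tau_O(g)=0.\tag{7}$$

Applying this to two generators of $G_T$ shows that only finitely many $\tau_O$ are nonzero. Also $\tau_{O^*}=-\tau_O$. Let $C_T$ be the family of nonzero classes $\pm\tau_O$, with one member for each pair $\{O,O^*\}$.

Since $f_v$ is central in $G_v$, there is a homomorphism $\mu_v=\tau_{\mathcal H(f_v)}:G_v\to\mathbb Z$. These constructions commute with conjugation, so they define classes on $M_v$ and $T$ independently of the chosen lifts. By (7),
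$$\mu_v|_T=L_v(C_T).\tag{8}$$
Thus every cubical action produces families that are balanced at every $v$, just as a surface does.

**Proposition 9.** *Suppose $\lambda\le0$ and some $C_T$ is nonempty. Then $M$ is critical. Moreover, for every $T$, no member of $C_T$ vanishes on $f_v$ or on $f_w$.*

*Proof.* Put $a_v=\mu_v(f_v)$. By (8), $a_v=\sum_{\phi\in C_T}|\phi(f_v)|$ for every $T\subset\partial M_v$. So the vector $a$ is nonnegative and nonzero. Equations (1) and (8) give
$$e_va_v=\sum_{T\subset\partial M_v}\frac1{p_T}\sum_{\phi\in C_T}\operatorname{sgn}\bigl(\phi(f_v)\phi(f_w)\bigr)\,|\phi(f_w)|.\tag{9}$$
By the triangle inequality, $|e_v|a_v\le\sum_Ta_w/|p_T|$. That is, $A_-a\ge0$ entrywise.

Now $\lambda\,u\cdot a=u\cdot A_-a\ge0$. Hence $\lambda=0$ and $A_-a=0$. It follows that $a$ is a positive multiple of $u$, that every $e_v$ is nonzero, and that the triangle inequality applied to (9) is an equality. Therefore, for $\phi\in C_T$,
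$$\phi(f_w)\ne0\ \Longrightarrow\ \operatorname{sgn}\bigl(\phi(f_v)\phi(f_w)\bigr)=\operatorname{sgn}(e_vp_T).$$
The same holds with $v$ and $w$ exchanged.

A nonzero $\phi$ is nonzero on at least one of the two fibres, so it is nonzero on both. Every $C_T$ is nonempty because $a$ is positive. The two implications then give $\operatorname{sgn}e_v=\operatorname{sgn}e_w$ across every torus. Since $M$ is connected, it is critical. ∎

**End of the proof of Theorem B.** The implication (2)⇒(3) is clear. Suppose some $G_T$ has no fixed point. By (C4) it has unbounded orbits, and so does one of its two commuting generators. By Lemma 8 and (7), $C_T$ is nonempty. Proposition 9 now gives (1). ∎

**Proof of Theorem A, (4)⇒(1).** Suppose $\lambda\le0$. We show that the given action is not metrically proper.

Fix $T$, with $G_T\le G_v$. By Proposition 9, no member of $C_T$ vanishes on $f_v$ or $f_w$; this is vacuous if $C_T$ is empty. By (7),
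$$\mathcal B(f_v)=\mathcal B(f_w).$$
Call this set $\mathcal B$. It is $G_v$-invariant. Put $s=f_w$ and $t=ksk^{-1}$, where $k\in G_v\setminus G_T$. Then $\mathcal B(s)=\mathcal B(t)=\mathcal B$.

The set $Z=\mathcal H\setminus\mathcal B$ consists of finitely many $\langle f_v\rangle$-orbits, say $m$. Let $n$ be a multiple of $m!$. Then $s^n$ and $t^n$ preserve each of these orbits. They commute with $f_v$, so on each orbit they act as powers of $f_v$. Hence the commutator $c_n=[s^n,t^n]$ fixes every member of $Z$, and
$$2d(o,c_no)=\delta_{\mathcal B}(c_n)\le2\delta_{\mathcal B}(s^n)+2\delta_{\mathcal B}(t^n).$$
The right side is bounded, by Lemma 8(2).

In the Fuchsian group $G_v/\langle f_v\rangle$, the elements $s,t$ translate along distinct boundary lines of the universal cover of the base orbifold. Large powers of them therefore freely generate a free group of rank two. So infinitely many of the $c_n$ are distinct, and the action is not metrically proper. ∎

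## 7. Complexes without infinite cubes

We keep the notation of Section 6. We will attach weights to the classes $\tau_O$ to obtain a symmetric version of (9).

**Lemma 10.** *Suppose $X$ has no infinite cube and $g$ has unbounded orbits. Then $g^nh\subsetneq h$ for some $h\in\mathcal H(g)$ and some $n>0$.*

*Proof.* For $h\in\mathcal H(g)$, the inclusion $g^nh\subset h$ is impossible when $n<0$, since backward iterates of a vertex eventually leave $h$. So if the lemma fails, no two distinct members of a $\langle g\rangle$-orbit in $\mathcal H(g)$ are nested.

Write $Y\prec Y'$ if some member of $Y$ is properly contained in some member of $Y'$. This is then a strict partial order on the finite nonempty set of $\langle g\rangle$-orbits in $\mathcal H(g)$. Take $h$ in a maximal orbit, and put $h_n=g^nh$. For large $n$ we have $o\notin h_n$.

Let $\mathcal F$ be the set of members of $\mathcal B(g)$ that omit $o$ and contain $g^jo$ for all large $j$. It is finite by Lemma 8(2). A halfspace that omits $o$ and properly contains $h_n$ contains $g^jo$ for all large $j$. So it is not in $\mathcal H(g^{-1})$. By maximality it is not in $\mathcal H(g)$. Hence it lies in $\mathcal F$.

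Consider the last edge of a shortest path from $o$ to $h_n$. It is dual to the hyperplane bounding $h_n$. By (C2), its initial vertex is separated from $o$ only by hyperplanes bounding members of $\mathcal F$. There are finitely many such vertices, so infinitely many of these edges start at one vertex.

The $h_n$ are pairwise non-nested. Any two of them intersect, and so do their complements. So their hyperplanes cross pairwise, and (C3) produces an infinite cube. This is a contradiction. ∎

For halfspaces $h',h$, let $\nu(h',h)$ be the number of halfspaces $j$ with $h'\subsetneq j\subseteq h$. Define
$$\omega_g(h)=\sup_{n\ge1}\frac{\nu(g^nh,h)}n.$$
This is finite: if $x\notin h$ and $y\in h$, then $\nu(g^nh,h)\le d(x,g^ny)$. It has three further properties.

- It is constant on orbits of the centralizer of $g$.
- $\omega_{g^m}=m\,\omega_g$ for $m\ge1$. Indeed, $\nu(g^{mn}h,h)\ge m\,\nu(g^nh,h)$, so the supremum may be taken over multiples of $m$.
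- $\omega_{g^{-1}}(h^*)=\omega_g(h)$. Indeed, $j\mapsto g^nj^*$ is a bijection between the inclusion intervals $[g^{-n}h^*,h^*]$ and $[g^nh,h]$.

Let $O$ be a $G_T$-orbit, and let $g,g'\in G_T$ satisfy $\tau_O(g)>0$ and $\tau_O(g')>0$. The set $O$ has finitely many $\langle g\rangle$-orbits, so some $g'^m$ with $m>0$ agrees with some $g^n$ on one member of $O$. By commutativity they agree on all of $O$. Hence $m\tau_O(g')=n\tau_O(g)$, so $n>0$, and $m\omega_{g'}=n\omega_g$ on $O$.

Consequently, each $O$ with $\tau_O\neq0$ has a weight $\rho_O=\rho_{O^*}\ge0$ such that
$$\omega_g|_O=\rho_O\,\tau_O(g)\quad\text{whenever }\tau_O(g)>0.$$
Define a positive semidefinite form on $H_1(T;\mathbb R)$ by
$$q_T=\sum_{\{O,O^*\}}\rho_O\;\tau_O\otimes\tau_O.$$
Its kernel is a rational subspace, since the $\tau_O$ are integral. If $X$ has no infinite cube, Lemma 10 gives
$$q_T(g,g)>0\quad\text{for every }g\in G_T\text{ with unbounded orbits.}\tag{10}$$

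Let $\beta_v=\sum_Y\omega_{f_v}(Y)\,\tau_Y$, summed over the finitely many $G_v$-orbits $Y\subset\mathcal H(f_v)$. This is a homomorphism $G_v\to\mathbb R$. Splitting each $Y$ into $G_T$-orbits gives
$$\beta_v|_T=\sum_{\tau_O(f_v)>0}\rho_O\,\tau_O(f_v)\,\tau_O=q_T(f_v,\cdot).$$
Thus $b_v=\sqrt{q_T(f_v,f_v)}$ is independent of $T\subset\partial M_v$. Equation (1) and the Cauchy–Schwarz inequality give
$$e_vb_v^2=\sum_{T\subset\partial M_v}\frac{q_T(f_v,f_w)}{p_T},\qquad |q_T(f_v,f_w)|\le b_vb_w.\tag{11}$$

**Proof of Theorem C(1).** Suppose $X$ has no infinite cube and some $G_T$ has no fixed point. The two fibres generate a finite-index subgroup of $G_T$, so one of them has unbounded orbits. By (10), $b\ne0$. Multiply (11) by $s_v$ and sum over $v$:
$$\sum_v|e_v|b_v^2=\sum_T(s_v+s_w)\frac{q_T(f_v,f_w)}{p_T}\le2\sum_{T:\,s_v=s_w}\frac{b_vb_w}{|p_T|}.$$
This says $b^tA^0b\ge0$. So (VE) holds, by Neumann's theorem.

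Conversely, suppose a finite cover contains an embedded $\pi_1$-injective surface with $\chi<0$. We may assume it is two-sided. Put it in standard position, meeting the Seifert manifolds in horizontal surfaces and essential vertical annuli. Since $\chi<0$, it is horizontal in some Seifert manifold.

A lifted regular fibre of that manifold crosses infinitely many lifts of the surface. It crosses each only once, by the tree argument of Lemma 3. So the fibre acts hyperbolically on the dual tree. By (C6), $G$ acts on a finite product of trees so that some $G_T$ has no fixed point. ∎

**Proof of Theorem C(2).** If $M$ is NPC, then $G$ virtually embeds in a finitely generated right-angled Artin group [Li]. By (C6), it acts freely on a finite-dimensional CAT(0) cube complex.

For the converse we may pass to the cover of Section 3, since being NPC is invariant under finite covers by Liu's characterization. We use the following criterion ([BK, BS]; see also [Sv, Theorem 5.1]): $M$ is NPC if and only if there are numbers $b_v>0$ and one number $\gamma_T\in(-1,1)$ for each torus such that
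$$e_vb_v=\sum_{T\subset\partial M_v}\frac{\gamma_T\,b_w}{|p_T|}\quad\text{for all }v.$$

Suppose the action is free and $X$ has no infinite cube. By (C4) and (10), $q_T$ is positive on every nonzero integral class. Its kernel is rational, so it is positive definite. By (11), the numbers $b_v$ and
$$\gamma_T=\operatorname{sgn}(p_T)\,\frac{q_T(f_v,f_w)}{b_vb_w}$$
satisfy the criterion. ∎

## 8. Proof of Corollary D

By (C6), the existence of either kind of action is unchanged on passing to a finite cover. So are flatness and the existence of a closed hyperbolic surface subgroup. By geometrization there are four cases.

*Flat manifolds.* Here $N$ is NPC, and $\pi_1N$ is virtually $\mathbb Z^3$. It acts freely and metrically properly.

*Manifolds with geometry $\mathbb H^3$ or $\mathbb H^2\times\mathbb R$, and mixed manifolds.* These are NPC; for mixed manifolds see [Le]. Their groups contain closed hyperbolic surface groups and act freely and metrically properly. For $\mathbb H^3$ this is [KM] and [BW]. For mixed manifolds it is [CLR], applied to a hyperbolic piece, and [PW2]. For $\mathbb H^2\times\mathbb R$, the group is virtually the product of a hyperbolic surface group with $\mathbb Z$.

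*Manifolds with geometry Nil, Sol or $\widetilde{SL_2}$.* These are not NPC and are not covered by any $M$ as in Section 1. Nil and Sol groups are virtually solvable, so they contain no hyperbolic surface group. In the $\widetilde{SL_2}$ case, a closed hyperbolic surface subgroup would inject into the base orbifold group with finite index. This would virtually split the fibre extension, contradicting the nonzero Euler number.

These groups also have no free actions. A Sol group has a distorted infinite cyclic subgroup, which fixes a point by Lemma 8(3) and (C4). In the other two cases, a finite-index subgroup has a nontrivial central element $f$ that vanishes in rational homology. Then $\tau_{\mathcal H(f)}(f)=0$, so $\mathcal H(f)$ is empty by Lemma 8(1), and $f$ fixes a point.

*Non-geometric graph manifolds.* Apply Theorems A and B to a finite cover as in Section 1. Condition (I) is equivalent to the existence of a closed hyperbolic surface subgroup [N, §1]. If $N$ is NPC, a metrically proper action exists by [Li]. ∎

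## References

- [BK] S. Buyalo, V. Kobel'skii, *Geometrization of graph-manifolds II: Isometric geometrization*, St. Petersburg Math. J. 7 (1996).
- [BS] S. Buyalo, P. Svetlov, *Topological and geometric properties of graph-manifolds*, St. Petersburg Math. J. 16 (2005); arXiv:math/0309192.
- [BW] N. Bergeron, D. Wise, *A boundary criterion for cubulation*, Amer. J. Math. 134 (2012).
- [CK] C. Croke, B. Kleiner, *The geodesic flow of a nonpositively curved graph manifold*, Geom. Funct. Anal. 12 (2002).
- [CLR] D. Cooper, D. Long, A. Reid, *Essential closed surfaces in bounded 3-manifolds*, J. Amer. Math. Soc. 10 (1997).
- [CN] I. Chatterji, G. Niblo, *From wall spaces to CAT(0) cube complexes*, arXiv:math/0309036.
- [Co] Y. Cornulier, *Group actions with commensurated subsets, wallings and cubings*, arXiv:1302.5982.
- [Ge] V. Gerasimov, *Fixed-point-free actions on cubings*, Siberian Adv. Math. 8 (1998).
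- [Ha] F. Haglund, *Isometries of CAT(0) cube complexes are semi-simple*, arXiv:0705.3386.
- [HP] M. Hagen, P. Przytycki, *Cocompactly cubulated graph manifolds*, Israel J. Math. 207 (2015).
- [KL1] M. Kapovich, B. Leeb, *Actions of discrete groups on nonpositively curved spaces*, Math. Ann. 306 (1996).
- [KL2] M. Kapovich, B. Leeb, *3-manifold groups and nonpositive curvature*, Geom. Funct. Anal. 8 (1998).
- [KM] J. Kahn, V. Markovic, *Immersing almost geodesic surfaces in a closed hyperbolic three manifold*, Ann. of Math. 175 (2012).
- [Le] B. Leeb, *3-manifolds with(out) metrics of nonpositive curvature*, Invent. Math. 122 (1995).
- [Li] Y. Liu, *Virtual cubulation of nonpositively curved graph manifolds*, J. Topol. 6 (2013).
- [N] W. Neumann, *Immersed and virtually embedded $\pi_1$-injective surfaces in graph manifolds*, Algebr. Geom. Topol. 1 (2001), 411–426.
- [PW1] P. Przytycki, D. Wise, *Graph manifolds with boundary are virtually special*, J. Topol. 7 (2014).
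- [PW2] P. Przytycki, D. Wise, *Mixed 3-manifolds are virtually special*, J. Amer. Math. Soc. 31 (2018).
- [RW] J. H. Rubinstein, S. Wang, *$\pi_1$-injective surfaces in graph manifolds*, Comment. Math. Helv. 73 (1998).
- [Sa] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995).
- [Su] H. Sun, *Two aspects of graph 3-manifold groups*, arXiv:2607.04326.
- [Sv] P. Svetlov, *Homological properties of graph manifolds*, arXiv:math/0112308.
- [W] D. Wise, *Cubular tubular groups*, Trans. Amer. Math. Soc. 366 (2014).
- [Wo] D. Woodhouse, *Classifying virtually special tubular groups*, Groups Geom. Dyn. 12 (2018).
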